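\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2.5cm,right=2.5cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cb}{\mathcal{K}_n^n}
\newcommand{\GL}{\mathrm{GL}(n)}
\newcommand{\conr}{C(\R^n)}
\newcommand{\la}{L^1_c(\R^n)}
\newcommand{\lt}{\mathcal{L}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\diam}{\operatorname{diam}}

\title{\bf Laplace transforms, valuations and small simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A short proof is given of the theorem of Li and Ma that every continuous, positively $\GL$ covariant and logarithmic translation covariant valuation on full dimensional convex bodies, with values in $\conr$, is a multiple of the Laplace transform. The proof works in every dimension and consists of dissecting a polytope into small simplices. With cubes in place of simplices, the same idea gives the characterization on functions.
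\end{abstract}

\section{Introduction}

Write $\la$ for the space of integrable functions on $\R^n$ with compact support, and $\cb$ for the set of compact convex subsets of $\R^n$ with nonempty interior. The \emph{Laplace transforms} of $f\in\la$ and $K\in\cb$ are
\[
\lt f(x)=\int_{\R^n}f(y)e^{-x\cdot y}\,dy,
\qquad
\lt K(x)=\int_K e^{-x\cdot y}\,dy,
\qquad x\in\R^n.
\]
The first is a classical tool of analysis. The second is known in convex geometry through Klartag's work on the slicing problem \cite{Kla06}.

Both transforms are valuations. For a map $Z$ on $\cb$, being a \emph{valuation} means that
\[
Z(K\cup L)+Z(K\cap L)=ZK+ZL
\]
whenever all four sets belong to $\cb$. For a map on $\la$, union and intersection are replaced by the pointwise maximum $\vee$ and minimum $\wedge$. Since Hadwiger's characterization of the intrinsic volumes \cite{Had57,Kla95}, many operators have been identified as the only valuations with a given behavior under a group of transformations. Li and Ma did this for the Laplace transform. The terms in their theorem are explained in Section~\ref{sec:pre}.

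\begin{thm}[{Li and Ma \cite[Theorem 1.2]{LM17}}]\label{thm:body}
Let $n\geq1$. The continuous, positively $\GL$ covariant and logarithmic translation covariant valuations $Z:\cb\to\conr$ are exactly the maps $Z=c\lt$ with $c\in\R$.
\end{thm}

The core of the original proof has three steps \cite[Lemmas 4.2--4.4]{LM17}. The function assigned to the unit cube is computed on a coordinate axis. The result is transferred to the standard simplex by inclusion-exclusion in large dilates of the simplex and an asymptotic estimate of the resulting binomial sums. Points off the axis are then reached by a functional equation and an induction. For $n\geq3$, Li later obtained characterizations of the Laplace transform from a general classification of $\mathrm{SL}(n)$ covariant function valued valuations \cite{Li21,Li23}. For lattice polygons, where many more covariant valuations exist, see \cite{BDF24,FLR24}.

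We replace all three steps by one observation. By covariance, the quotient $ZS(x)/\lt S(x)$ for a small simplex $S$ equals the same quotient for the standard simplex at a point near the origin. It is therefore almost constant, whatever the shape and position of $S$. Summing over a fine dissection of a polytope proves the theorem. No value of the Laplace transform has to be computed, and no classification or extension theorem for valuations is used.

From \cite{LM17} we keep the reduction to polytopes and the proof that $Z$ is additive under a hyperplane cut, which we give with a pyramid in place of their bipyramid. The passage from cuts to dissections is standard; compare \cite[Section 6.2]{Sch14}. Recovering an additive set function from its density on small pieces is also an old idea. Arguments of this kind for valuations on polytopes appear in recent work of Knoerr \cite[Section 3]{Kno26} and Fu \cite[Section 9]{Fu26} on Hadwiger type theorems. What we add is that, in the present problem, the density is supplied directly by the hypotheses.

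Li and Ma derived a characterization on $\la$ from Theorem~\ref{thm:body}, following an approach of Tsang \cite{Tsa10}. Our argument proves it without passing through convex bodies. We use the following continuity condition on a map $z:\la\to\conr$.
\begin{itemize}
\item[(C)] If $f_i\to f$ in $L^1(\R^n)$, then $z(f_i)(x)\to z(f)(x)$ when $x$ is the origin. If, in addition, the supports of the $f_i$ lie in one bounded set, then this holds for every $x\in\R^n$.
\end{itemize}

\begin{thm}[{cf.\ \cite[Theorem 1.3]{LM17}}]\label{thm:fun}
Let $n\geq1$. The positively $\GL$ covariant and logarithmic translation covariant valuations $z:\la\to\conr$ satisfying {\rm(C)} are exactly the maps $z(f)=\lt(h\circ f)$, where $h:\R\to\R$ is continuous and, for some $\gamma\geq0$,
\begin{equation}\label{eq:growth}
|h(\alpha)|\leq\gamma|\alpha|,\qquad\alpha\in\R.
\end{equation}
\end{thm}

The definition of continuity in \cite{LM17} asks for convergence at every $x$, with no condition on the supports. It implies (C), so Theorem~\ref{thm:fun} contains the necessity part of their theorem as stated. For the sufficiency part the definition has to be amended, because $\lt$ itself does not satisfy it; see Remark~\ref{rem:cont}. This point does not affect Theorem~\ref{thm:body}.

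\begin{cor}[{cf.\ \cite[Corollary 1.4]{LM17}}]\label{cor:hom}
The maps in Theorem~\ref{thm:fun} with $z(\alpha f)=\alpha z(f)$ for all $\alpha\in\R$ and $f\in\la$ are exactly the constant multiples of $\lt$.
\end{cor}

\section{Preliminaries and Notation}\label{sec:pre}

We write $o$ for the origin of $\R^n$, $e_1,\dots,e_n$ for the standard basis, and square brackets for convex hulls. Put
\[
T=[o,e_1,\dots,e_n],\qquad Q=[0,1)^n.
\]
The indicator function of a set $E$ is $\ind{E}$, the $L^1$ norm is $\|\cdot\|$, and $\conr$ is the space of continuous real functions on $\R^n$.

A map $Z:\cb\to\conr$ is \emph{continuous} if, for each fixed $x$, the function $K\mapsto ZK(x)$ is continuous in the Hausdorff metric. Let $Ay=\phi y+b$, where $\phi\in\GL$, $\det\phi>0$ and $b\in\R^n$. The two covariance properties together say that
\begin{align}
Z(AK)(x)&=(\det\phi)\,e^{-b\cdot x}\,ZK(\phi^tx),\label{eq:cov}\\
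z(f\circ A^{-1})(x)&=(\det\phi)\,e^{-b\cdot x}\,z(f)(\phi^tx)\label{eq:covf}
\end{align}
for maps on $\cb$ and on $\la$, respectively. The case $b=o$ is \emph{positive $\GL$ covariance}, and the case where $\phi$ is the identity is \emph{logarithmic translation covariance}. A map with both properties will simply be called \emph{covariant}.

All polytopes and simplices below belong to $\cb$. A \emph{dissection} of a polytope expresses it as a finite union of polytopes with pairwise disjoint interiors. We use two elementary facts. First, polytopes are dense in $\cb$. Second, every polytope has dissections into simplices of arbitrarily small diameter. To obtain one, cut the polytope by a fine cubical grid. In each piece, dissect the facets into simplices by induction on the dimension and join these to an interior point.

\section{Laplace transforms}

We begin with the easy direction of both theorems. For $f\in\la$, the function $\lt f$ is continuous by dominated convergence. The substitution $y=\phi w+b$ gives
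\begin{equation}\label{eq:subst}
\lt(f\circ A^{-1})(x)
=(\det\phi)\int_{\R^n}f(w)e^{-x\cdot(\phi w+b)}\,dw
=(\det\phi)\,e^{-b\cdot x}\,\lt f(\phi^tx).
\end{equation}

\begin{thm}\label{thm:easyfun}
If $h$ is continuous and satisfies \eqref{eq:growth}, then $f\mapsto\lt(h\circ f)$ is a covariant valuation from $\la$ to $\conr$ that satisfies {\rm(C)}.
\end{thm}

\begin{proof}
By \eqref{eq:growth}, we have $h\circ f\in\la$. Covariance is \eqref{eq:subst} for $h\circ f$, and the valuation property follows from $h\circ(f\vee g)+h\circ(f\wedge g)=h\circ f+h\circ g$.

Let $\|f_i-f\|\to0$. Every subsequence has a further subsequence that converges to $f$ almost everywhere and is dominated by an integrable function \cite[Section 2.7]{LL01}. By \eqref{eq:growth} and dominated convergence, $\|h\circ f_i-h\circ f\|\to0$ along it, and hence along the whole sequence. In both cases of (C), the weight $e^{-x\cdot y}$ is bounded on the union of the supports. So (C) holds.
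\end{proof}

\begin{thm}\label{thm:easybody}
The map $\lt:\cb\to\conr$ is a continuous covariant valuation.
\end{thm}

\begin{proof}
Covariance is \eqref{eq:subst} for $\ind{K}$, and the valuation property follows from $\ind{K\cup L}+\ind{K\cap L}=\ind{K}+\ind{L}$. If $K_i\to K$, then the $K_i$ are uniformly bounded and $\ind{K_i}\to\ind{K}$ off the boundary of $K$, which is a null set. Dominated convergence gives $\lt K_i(x)\to\lt K(x)$.
\end{proof}

\section{Characterizations of Laplace transforms}

\subsection{The Laplace transform on convex bodies}

The valuation property on $\cb$ does not apply directly to two bodies with a lower dimensional intersection. We therefore have to check additivity on dissections.

\begin{lem}\label{lem:add}
Let $Z:\cb\to\conr$ be a continuous covariant valuation. If a polytope $P$ is dissected into polytopes $P_1,\dots,P_m$, then $ZP=ZP_1+\dots+ZP_m$.
\end{lem}

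\begin{proof}
First let a hyperplane $H$ cut $K\in\cb$ into $K^+,K^-\in\cb$. After a translation, we may assume that $o\in K\cap H$. Choose $v\in K^-\setminus H$ and put
\[
D_s=[K\cap H,sv],\qquad K_s=[K^+,sv],\qquad 0<s\leq1.
\]
Since $sv\in K^-$, every segment from $sv$ to a point of $K^+$ meets $K\cap H$. Thus $K_s=K^+\cup D_s$, and so $K_s\cup K^-=K$ and $K_s\cap K^-=D_s$. Moreover, $D_s=\psi_sD_1$, where the linear map $\psi_s$ fixes $H$ pointwise and sends $v$ to $sv$. As $\det\psi_s=s$, the valuation property and \eqref{eq:cov} give
\[
ZK(x)+s\,ZD_1(\psi_s^tx)=ZK_s(x)+ZK^-(x).
\]
Let $s\to0$. Then $K_s\to K^+$, and $ZD_1(\psi_s^tx)$ stays bounded because $\psi_s^tx$ does and $ZD_1$ is continuous. Hence
\begin{equation}\label{eq:cut}
ZK=ZK^++ZK^-.
\end{equation}

The facet hyperplanes of $P_1,\dots,P_m$ divide $\R^n$ into finitely many closed $n$-dimensional cells. Each of $P,P_1,\dots,P_m$ is a union of cells. Cutting along one hyperplane at a time and using \eqref{eq:cut}, we see that its value under $Z$ is the sum of the values of its cells. Every cell in $P$ lies in exactly one $P_i$, and the lemma follows.
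\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:body}]
By Theorem~\ref{thm:easybody}, each $c\lt$ has the stated properties. Conversely, let $Z$ be a continuous covariant valuation. Since $\lt T$ is positive and continuous, the function $\rho=ZT/\lt T$ is continuous on $\R^n$. Put $c=\rho(o)$, and fix $x\in\R^n$ and $\varepsilon>0$.

Every simplex can be written as $S=\phi T+b$ with $\det\phi>0$, by ordering its vertices suitably. Both $Z$ and $\lt$ satisfy \eqref{eq:cov}, so
\[
\frac{ZS(x)}{\lt S(x)}=\rho(\phi^tx).
\]
The $k$th coordinate of $\phi^tx$ is $x\cdot\phi e_k$. Since $\phi e_k$ is an edge vector of $S$, this coordinate is at most $|x|\diam S$ in absolute value. By the continuity of $\rho$ at $o$, there is therefore a $\delta>0$ such that
\begin{equation}\label{eq:small}
|ZS(x)-c\lt S(x)|\leq\varepsilon\,\lt S(x)
\end{equation}
for all simplices $S$ with $\diam S\leq\delta$.

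Dissect a polytope $P$ into such simplices and sum \eqref{eq:small}. By Lemma~\ref{lem:add},
\[
|ZP(x)-c\lt P(x)|\leq\varepsilon\,\lt P(x).
\]
As $\varepsilon$ and $x$ were arbitrary, $ZP=c\lt P$. Polytopes are dense and both $Z$ and $\lt$ are continuous, so $Z=c\lt$ on $\cb$.
\end{proof}

\subsection{Laplace transforms on functions}

On $\la$, additivity is immediate and cubes suffice. Of the covariance \eqref{eq:covf}, we use only translations and dilations.

\begin{proof}[Proof of Theorem~\ref{thm:fun}]
One direction is Theorem~\ref{thm:easyfun}. For the other, let $z$ be a covariant valuation satisfying (C). Since $z(0)(x)=e^{-b\cdot x}z(0)(x)$ for all $b$, the continuous function $z(0)$ vanishes off the origin, and hence everywhere. If $fg=0$, then the pairs $f,g$ and $f+g,0$ have the same maximum and the same minimum. Thus
\begin{equation}\label{eq:disj}
z(f+g)=z(f)+z(g)\qquad\text{whenever }fg=0.
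\end{equation}
By \eqref{eq:covf}, for $\alpha\in\R$, $s>0$ and $b\in\R^n$,
\begin{equation}\label{eq:cube}
z(\alpha\ind{sQ+b})(x)=s^ne^{-b\cdot x}\,z(\alpha\ind{Q})(sx).
\end{equation}

Define $h(\alpha)=z(\alpha\ind{Q})(o)$. By (C), the function $h$ is continuous, and there is an $\eta>0$ such that $|z(f)(o)|\leq1$ whenever $\|f\|\leq\eta$. For $\alpha\neq0$, take $f=\alpha\ind{sQ}$ with $s^n=\eta/|\alpha|$. Then \eqref{eq:cube} gives $s^n|h(\alpha)|\leq1$. Together with $h(0)=0$, this is \eqref{eq:growth} with $\gamma=1/\eta$.

Next let $f$ be a dyadic step function. This means that $f$ has compact support and, for $s=2^{-k}$ with $k$ a sufficiently large integer, is constant on each cube $sQ+b$ with $b\in s\mathbb{Z}^n$. Let $\alpha$ run over the finitely many nonzero values of $f$, and put $E_\alpha=\{f=\alpha\}$. For these $s$, \eqref{eq:disj} and \eqref{eq:cube} yield
\[
z(f)(x)=\sum_\alpha z(\alpha\ind{Q})(sx)\sum_{b\in E_\alpha\cap s\mathbb{Z}^n}s^ne^{-b\cdot x}.
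\]
The inner sums are Riemann sums. Letting $k\to\infty$, we obtain
\[
z(f)(x)=\sum_\alpha h(\alpha)\int_{E_\alpha}e^{-x\cdot y}\,dy=\lt(h\circ f)(x).
\]
Every $f\in\la$ is an $L^1$ limit of dyadic step functions supported in one cube. Both $z$ and $f\mapsto\lt(h\circ f)$ satisfy (C), so they agree on $\la$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hom}]
Homogeneity gives $h(\alpha)=z(\alpha\ind{Q})(o)=\alpha h(1)$, so $z=h(1)\lt$. The converse is clear.
\end{proof}

\begin{rem}\label{rem:cont}
The restriction on supports in (C) cannot be dropped. Let $z$ and $h$ be as above, with $h(\alpha)\neq0$ for some $\alpha$, and put $f_j=\alpha\ind{j^{-1}Q-je_1}$. Then $\|f_j\|=|\alpha|j^{-n}\to0$, whereas \eqref{eq:cube} gives
\[
|z(f_j)(e_1)|=j^{-n}e^{j}\,|z(\alpha\ind{Q})(e_1/j)|\to\infty.
\]
Hence, if convergence at every $x$ is required along all $L^1$ convergent sequences, the only covariant valuation on $\la$ is $z=0$.
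\end{rem}

\begin{thebibliography}{99}

\bibitem{BDF24}
K.~J. B\"or\"oczky, M.~Domokos, A.~Freyer, C.~Haberl, G.~Harcos and J.~Li,
\emph{Exponential valuations on lattice polygons}, arXiv:2411.09383.

\bibitem{FLR24}
A.~Freyer, M.~Ludwig and M.~Rubey,
\emph{Unimodular valuations beyond Ehrhart}, arXiv:2407.07691.

\bibitem{Fu26}
H.~Fu,
\emph{Monotone Hadwiger theorems on spherical and hyperbolic convex sets}, arXiv:2609.07105.

\bibitem{Had57}
H.~Hadwiger,
\emph{Vorlesungen \"uber Inhalt, Oberfl\"ache und Isoperimetrie}, Springer, Berlin, 1957.

\bibitem{Kla95}
D.~A. Klain,
\emph{A short proof of Hadwiger's characterization theorem}, Mathematika \textbf{42} (1995), 329--339.

\bibitem{Kla06}
B.~Klartag,
\emph{On convex perturbations with a bounded isotropic constant}, Geom. Funct. Anal. \textbf{16} (2006), 1274--1290.

\bibitem{Kno26}
J.~Knoerr,
\emph{Isometry invariant valuations on spherical polytopes}, arXiv:2608.26015.

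\bibitem{Li21}
J.~Li,
\emph{$\mathrm{SL}(n)$ covariant function-valued valuations}, Adv. Math. \textbf{377} (2021), 107462; arXiv:2112.10579.

\bibitem{Li23}
J.~Li,
\emph{The Legendre transform, the Laplace transform and valuations}, arXiv:2308.07022.

\bibitem{LM17}
J.~Li and D.~Ma,
\emph{Laplace transforms and valuations}, J. Funct. Anal. \textbf{272} (2017), 738--758; arXiv:1802.07563.

\bibitem{LL01}
E.~H. Lieb and M.~Loss,
\emph{Analysis}, 2nd ed., American Mathematical Society, Providence, RI, 2001.

\bibitem{Sch14}
R.~Schneider,
\emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, Cambridge, 2014.

\bibitem{Tsa10}
A.~Tsang,
\emph{Valuations on $L^p$-spaces}, Int. Math. Res. Not. (2010), no.~20, 3993--4023.

\end{thebibliography}

\end{document}
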